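\documentclass[11pt]{article}

\usepackage{tgpagella}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\EA}{\textnormal{EA}}
\newcommand{\KF}{\textnormal{KF}}
\newcommand{\FS}{\textnormal{FS}}
\newcommand{\VF}{\textnormal{VF}}
\newcommand{\CD}{\textnormal{CD}}
\newcommand{\SD}{\textnormal{SD}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\ID}{\textnormal{ID}}
\newcommand{\Con}{\textnormal{Con}}
\newcommand{\Sent}{\textnormal{Sent}}
\newcommand{\Sel}{\textnormal{Sel}}
\newcommand{\Cl}{\textnormal{Cl}}
\newcommand{\len}{\textnormal{len}}
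\newcommand{\LL}{\mathcal{L}}
\newcommand{\LPA}{\mathcal{L}_{\PA}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\val}[1]{{#1}^{\circ}}
\newcommand{\qcr}[1]{\ulcorner #1 \urcorner}
\newcommand{\ax}[1]{\mathsf{#1}}

\title{Determinate truth which proves induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wcisło has shown that Fujimoto and Halbach's theory $\CD$ of classical determinate truth is conservative over Peano Arithmetic once induction for its new predicates is dropped. We show that self-referential truth is not innocent in general. If determinateness follows classical rather than strong Kleene logic, the induction-free version of their theory $\CD^+$ proves, over elementary arithmetic, all of $\PA$ and the consistency of $\ID_1$. Behind this lies a strengthening of Tarski's theorem: a compositional truth predicate can define a logically closed set of its own truths if and only if it satisfies $\Delta_0$-induction. We also show that without the one axiom which separates $\CD^+$ from $\CD$, every sound positive notion of determinateness is conservative.
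\end{abstract}

\section{Introduction}

Do the principles governing truth have any mathematical content of their own? Tarski's compositional clauses, added to Peano Arithmetic ($\PA$) together with induction for the truth predicate, prove that $\PA$ is consistent. If the extra induction is withheld, they prove no new arithmetical sentence \cite{kkl,ev,leigh}. Self-referential truth has so far behaved in the same way. The induction-free fragments of the Kripke--Feferman theory $\KF$ and of the Friedman--Sheard theory $\FS$ are conservative \cite{cantini89,elw}, and Wcisło \cite{wcislo_cd} proved the same for the theory $\CD$, as its authors Fujimoto and Halbach \cite{fh} had conjectured. These results fit a diagnosis defended by Field \cite{field}: the strength comes from induction, and the semantic principles themselves are innocent.

Some principles are known to cross the line between conservative and nonconservative theories, the \emph{Tarski boundary}, without mentioning induction. Examples are the closure of truth under propositional proofs \cite{cieslinski}, its commutation with disjunctions of any length \cite{ep}, and the truth of all propositional tautologies (with quantifier-free correctness in \cite{wcislo_taut}, and recently without it in \cite{ps}). Each of them asserts at one stroke something that the compositional clauses verify only step by step, and the number of steps may be nonstandard. The semantic axioms of $\KF$, $\FS$ and $\CD$ are, by contrast, \emph{local}: each relates sentences built from one another according to a fixed finite pattern. It is natural to expect that local semantic axioms, unless they are contrived to encode arithmetical information, stay on the conservative side.

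We show that they do not. In $\CD$, truth commutes with the connectives and quantifiers on all sentences, while disquotation is postulated for the sentences falling under a primitive predicate of \emph{determinateness}. The variant $\CD^+$ strengthens one axiom, $\ax{T2}$, to the equivalence $\ax{T2}^+$, which says that ``$\phi$ is determinate'' is true exactly when $\phi$ is determinate. In both theories determinateness follows the strong Kleene tables. There are two established ways of varying such a notion. One may require it to be minimal, as Burgess did for $\KF$ \cite{burgess}, or one may let it follow classical logic, as in Cantini's supervaluational theory $\VF$ \cite{cantini90}. For the induction-free theories we obtain the following picture.

\begin{center}
\begin{tabular}{l|l|l}
Determinateness & With $\ax{T2}$ & With $\ax{T2}^+$ \\ \hline
strong Kleene & conservative & conservative \\
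strong Kleene, minimal & conservative & proves full induction \\
supervaluational & conservative & proves $\PA+\Con(\ID_1)$
\end{tabular}
\end{center}

The first row is due to Wcisło; the model built in \cite{wcislo_cd} satisfies $\ax{T2}^+$, although only $\ax{T2}$ is claimed there. We prove the other two rows. The theory in the bottom right corner consists of finitely many local semantic axioms over elementary arithmetic. It has a standard model, and it contains no induction for the semantic predicates, either outside or inside the scope of truth. Nevertheless it is arithmetically stronger than $\KF$, $\FS$ and $\VF$ with full induction. We do not determine its exact strength.

Both nonconservativity results come from Theorem \ref{th_main}, which concerns arbitrary compositional truth predicates. The set of true sentences always contains the true literals and the axioms of propositional logic, and it is closed under modus ponens. By Tarski's theorem, no formula of the object language defines it. We prove that if $\Delta_0$-induction fails, then \emph{no subset of it with these closure properties} is definable in the object language. Self-referential theories are exposed to this phenomenon because they can name parts of their own truth predicate. The left column of the table comes from Theorem \ref{th_cons}, which extends the conservativity of induction-free $\CD$ to all sound positive notions of determinateness.

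Our proofs use several known devices. The formulae $\Theta$ below are those used by Wcisło in \cite{wcislo_taut}. The Yablo-style derivation of induction from disjunctions is due to Cieśliński, Łełyk and Wcisło \cite{clw}, following Enayat and Pakhomov \cite{ep}. Claim \ref{cl_cut} adapts the rank arguments of Lachlan \cite{lachlan} and Smith \cite{smith}, which show that a full truth class forces recursive saturation and cannot define the standard cut (see also \cite{kw}). The supervaluational definition of least fixed points comes from \cite{fs} and \cite{cantini90}. What is new is that local closure conditions produce a definable cut on which the rank argument can be run internally, so that the cut must be the whole model.

\section{Preliminaries} \label{sec_prelim}

Our base theory is elementary arithmetic, $\EA=\textnormal{I}\Delta_0+\exp$, in the language $\LPA=\{0,S,+,\times\}$. We call a theory $U$ conservative over $\PA$ if $\PA+U$ has the same arithmetical theorems as $\PA$. The syntactic notation is collected in Appendix B. We use the following conventions.
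\begin{itemize}
\item The primitive logical symbols are $\neg$, $\wedge$ and $\forall$. The others are abbreviations.
\item Expressions are identified with their codes, and predicates with their extensions. Inside a coded sentence, the truth and determinateness predicates are printed as $\sT$ and $\sD$.
\item In axioms, $\phi,\psi$ range over sentences, $\phi(v)$ over formulae with at most $v$ free, and $s,t$ over closed terms. Universal closures are understood.
\item A \df{true literal} is a sentence $s=t$ with $\val{s}=\val{t}$, or a sentence $\neg s=t$ with $\val{s}\neq\val{t}$.
\end{itemize}

Fix a finite list of schemes which, with modus ponens, axiomatises classical propositional logic. Their instances are the \df{propositional axioms}. The \df{logical axioms} are these together with the instances of
\[
\forall v\,\phi(v)\to\phi(t),\qquad \forall v(\psi\to\phi(v))\to(\psi\to\forall v\,\phi(v)),
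\]
\[
t=t,\qquad s=t\to(\phi(s)\to\phi(t)).
\]
Only sentences of these very forms count as axioms. In particular we do not prefix them with blocks of quantifiers. If free variables are allowed, the same schemes with modus ponens and generalisation give a complete calculus for first-order logic.

\begin{definition}
Let $\LL$ extend $\LPA$ by finitely many relation symbols, and let $\Sent$ be its set of sentences. The theory $\CT^-(\LL)$ is $\EA$ with the following axioms:
\begin{itemize}
\item[$\ax{T0}$] $T(x)\to x\in\Sent$.
\item[$\ax{T1}$] $T(s=t)\equiv \val{s}=\val{t}$.
\item[$\ax{T4}$] $T(\neg\phi)\equiv\neg T(\phi)$.
\item[$\ax{T5}$] $T(\phi\wedge\psi)\equiv T(\phi)\wedge T(\psi)$.
\item[$\ax{T6}$] $T(\forall v\,\phi(v))\equiv\forall x\,T(\phi(\num{x}))$.
\item[$\ax{R1}$] $T(\phi(\bar s))\equiv T(\phi(\bar t))$, whenever the sequences of closed terms $\bar s,\bar t$ have the same values.
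\end{itemize}
The theory $\CT_0$ is $\PA+\CT^-(\LPA)$ with induction for $\Delta_0$ formulae containing $T$.
\end{definition}

Apart from $\ax{R1}$, nothing is assumed about atomic sentences with the additional relation symbols. Let $\LL_{TD}=\LPA\cup\{\sT,\sD\}$. We write $V(x)$ for $D(x)\wedge T(x)$, read ``$x$ is determinately true.''

\begin{definition}
The theory $\CD^-$ is $\CT^-(\LL_{TD})$ with the following axioms:
\begin{itemize}
\item[$\ax{T2}$] $D(x)\to T(\sD\num{x})$.
\item[$\ax{T3}$] $D(x)\to(T(x)\equiv T(\sT\num{x}))$.
\item[$\ax{D0}$] $D(x)\to x\in\Sent$.
\item[$\ax{D1}$] $D(s=t)$.
\item[$\ax{D2}$] $D(\sT\num{x})\equiv D(x)$.
\item[$\ax{D3}$] $D(\sD\num{x})\equiv D(x)$.
\item[$\ax{D4}$] $D(\neg\phi)\equiv D(\phi)$.
\item[$\ax{D5}$] $D(\phi\wedge\psi)\equiv(D(\phi)\wedge D(\psi))\vee V(\neg\phi)\vee V(\neg\psi)$.
\item[$\ax{D6}$] $D(\forall v\,\phi(v))\equiv\forall x\,D(\phi(\num{x}))\vee\exists x\,V(\neg\phi(\num{x}))$.
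\item[$\ax{R2}$] The analogue of $\ax{R1}$ for $D$.
\end{itemize}
The theory $\SD^-$ of \df{supervaluational determinate truth} results from $\CD^-$ by replacing $\ax{D5}$ and $\ax{D6}$ with:
\begin{itemize}
\item[$\ax{S1}$] Every logical axiom is determinate.
\item[$\ax{S2}$] $V(\phi)\wedge V(\phi\to\psi)\to V(\psi)$.
\item[$\ax{S3}$] $\forall x\,V(\phi(\num{x}))\to V(\forall v\,\phi(v))$.
\end{itemize}
The theories $\CD^-_+$ and $\SD^-_+$ are obtained by strengthening $\ax{T2}$ to:
\begin{itemize}
\item[$\ax{T2}^+$] $D(x)\equiv T(\sD\num{x})$.
\end{itemize}
\end{definition}

Up to the weaker base theory and the bookkeeping axioms $\ax{T0}$ and $\ax{D0}$, our $\CD^-$ is the theory of \cite{wcislo_cd}. To state minimality, we need the strong Kleene jump.

\begin{definition}
The set $\Gamma_K(X)$ consists of the following sentences:
\begin{itemize}
\item The true literals.
\item $\sT t$, if $\val{t}\in X$; $\neg\sT t$, if the negation of $\val{t}$ is in $X$; and $\sD t$, if $\val{t}$ or its negation is in $X$.
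\item $\neg\neg\phi$, if $\phi\in X$.
\item $\phi\wedge\psi$, if $\phi,\psi\in X$; and $\neg(\phi\wedge\psi)$, if $\neg\phi\in X$ or $\neg\psi\in X$.
\item $\forall v\,\phi(v)$, if $\phi(\num{x})\in X$ for all $x$; and $\neg\forall v\,\phi(v)$, if $\neg\phi(\num{x})\in X$ for some $x$.
\end{itemize}
The \df{minimality scheme} $\mu$ says that $\Gamma_K(Y)\subseteq Y$ implies $V\subseteq Y$, for every class $Y$ definable with parameters in the language with $T$ and $D$.
\end{definition}

\subsection{Models of compositional truth}

Let $(M,T)\models\CT^-(\LL)$. Formulae, sentences and sequences are meant in the sense of $M$, unless we call them standard. A sentence is \df{true} if it belongs to $T$. A formula $\vartheta(v)$ of $\LL$ \df{defines} the set $\{x\in M: T(\vartheta(\num{x}))\}$, and sets of this form are \df{$T$-definable}.

\begin{lemma} \label{lem_context}
Let $\vartheta_1,\ldots,\vartheta_k$ define $X_1,\ldots,X_k$, and let $\chi(\bar y)$ be a standard formula of $\LPA$ with additional unary predicates $P_1,\ldots,P_k$. Let $\chi'$ result from $\chi$ by replacing each $P_i(t)$ with $\vartheta_i(t)$, where the variables of $\chi$ are chosen so that none is captured. Then for all $\bar b\in M$,
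\[
T(\chi'(\num{\bar b}))\quad\text{iff}\quad (M,X_1,\ldots,X_k)\models\chi(\bar b).
\]
In particular, every set first-order definable with parameters from finitely many $T$-definable sets is $T$-definable.
\end{lemma}

\begin{proof}
Use induction on $\chi$ in the metatheory. Equations are handled by $\ax{T1}$, the formulae $P_i(t)$ by $\ax{R1}$, and the remaining cases by $\ax{T4}$--$\ax{T6}$.
\end{proof}

\begin{definition}
A set of sentences is \df{closed} if it contains the true literals and the propositional axioms, and is closed under modus ponens.

A \df{cut} is a nonempty initial segment of $M$ closed under successor, possibly $M$ itself. We say that $T$ satisfies \df{sequential induction on} a cut $J$ if the following holds for every $n\in J$ and every sequence of sentences $\phi_0,\ldots,\phi_n$: if $\phi_0$ is true, and $T(\phi_i)$ implies $T(\phi_{i+1})$ for all $i<n$, then $\phi_n$ is true.
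\end{definition}

Being closed is a weak, local condition. A closed set contains all substitution instances of any \emph{standard} tautology, but it need not contain the nonstandard tautologies of $M$. By Lemma \ref{lem_context}, all logical axioms are true, and $T$ itself is always closed.

We quote three results. The first is the theorem of Kotlarski, Krajewski and Lachlan \cite{kkl}, in the form obtained by the method of Enayat and Visser \cite{ev}; see \cite[Section 2]{wcislo_cd}. Call $T$ a \df{truth class for} $(X,Y)$ if $(M,T)\models\CT^-(\LL_{TD})$, the formula $\sT v$ defines $X$, and the formula $\sD v$ defines $Y$.

\begin{fact} \label{fact_kkl}
If $M\models\PA$ is countable and recursively saturated, and $X,Y$ are definable in $M$ with parameters, then there is a truth class for $(X,Y)$.
\end{fact}

\begin{fact}[Resplendence; see \cite{kaye}] \label{fact_respl}
If $M\models\PA$ is countable and recursively saturated, then $M$ expands to a model of any recursive theory in a finite language which is consistent with the elementary diagram of $M$.
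\end{fact}

\begin{fact}[\cite{wl,lelyk}] \label{fact_ct0}
$\CT_0$ proves that all theorems of $\PA$ are true. In particular it proves $\Con(\PA)$.
\end{fact}

\section{The main result}

\begin{theorem} \label{th_main}
Let $(M,T)\models\CT^-(\LL)$. The following are equivalent.
\begin{itemize}
\item[(a)] Some closed set of true sentences is $T$-definable.
\item[(b)] $T$ satisfies sequential induction on some $T$-definable cut.
\item[(c)] $(M,T)$ satisfies induction for $\Delta_0$ formulae containing $T$.
\end{itemize}
If they hold, then every cut as in (b) equals $M$, every $T$-definable set satisfies induction, and $M$ with the restriction of $T$ to arithmetical sentences is a model of $\CT_0$.
\end{theorem}

\begin{proof}
For a sequence of sentences $\bar\psi$, define a formula $\Theta_{\bar\psi}(v)$ by recursion:
\begin{align*}
\Theta_{\langle\rangle}(v)&:=\neg\,0=0,\\
\Theta_{\bar\psi{}^\frown\chi}(v)&:=\Theta_{\bar\psi}(v)\vee(v=\num{n}\wedge\chi),\quad\text{where } n=\len(\bar\psi).
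\end{align*}
Let $\Sel(\bar\psi,k)$ be the sentence $\Theta_{\bar\psi}(\num{k})\equiv\psi_k$ if $k<\len(\bar\psi)$, and the sentence $\neg\Theta_{\bar\psi}(\num{k})$ otherwise. If $\Sel(\bar\psi,k)$ is true for all $k$, then
\begin{equation} \label{eq_sel}
\Theta_{\bar\psi}\ \text{ defines }\ \{k<\len(\bar\psi): T(\psi_k)\}.
\end{equation}

\begin{claim} \label{cl_step}
Let $W$ be closed. Then $\Sel(\langle\rangle,k)\in W$. If $\Sel(\bar\psi,k)\in W$, then $\Sel(\bar\psi{}^\frown\chi,k)\in W$ for every sentence $\chi$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl_step}]
The first sentence is $\neg\neg\,0=0$. For the second assertion, let $n=\len(\bar\psi)$. Write $p$ for $\Theta_{\bar\psi}(\num{k})$, $r$ for $\num{k}=\num{n}$, and $p'$ for $p\vee(r\wedge\chi)$.
\begin{itemize}
\item If $k<n$, then $W$ contains $p\equiv\psi_k$ and $\neg r$, which yield $p'\equiv\psi_k$.
\item If $k=n$, then $W$ contains $\neg p$ and $r$, which yield $p'\equiv\chi$.
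\item If $k>n$, then $W$ contains $\neg p$ and $\neg r$, which yield $\neg p'$.
\end{itemize}
Each case takes one instance of a standard tautology and two applications of modus ponens.
\end{proof}

\begin{claim} \label{cl_yablo}
(a) implies (b).
\end{claim}

\begin{proof}[Proof of Claim \ref{cl_yablo}]
Let $W\subseteq T$ be closed and $T$-definable. Put
\[
J:=\{n: \Sel(\bar\psi,k)\in W\text{ for all $k$ and all $\bar\psi$ of length at most $n$}\}.
\]
This is an initial segment by definition, a cut by Claim \ref{cl_step}, and $T$-definable by Lemma \ref{lem_context}. Since $W\subseteq T$, (\ref{eq_sel}) holds for all sequences whose length is in $J$.

Let $n\in J$. Suppose that $\phi_0$ is true and that $T(\phi_i)$ implies $T(\phi_{i+1})$ for $i<n$. Define sentences $\psi_j$, for $j\leq n$, by recursion:
\[
\psi_j:=\phi_j\vee\exists v\,\Theta_{\langle\neg\psi_0,\ldots,\neg\psi_{j-1}\rangle}(v).
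\]
By (\ref{eq_sel}),
\begin{equation} \label{eq_yablo}
T(\psi_j)\quad\text{iff}\quad T(\phi_j)\text{ or }\neg T(\psi_i)\text{ for some } i<j.
\end{equation}
Suppose that some $\psi_j$ is not true. Then $\phi_j$ is not true, and all $\psi_i$ with $i<j$ are true. Hence $j>0$ and $\phi_{j-1}$ is not true. Since $\psi_{j-1}$ is true, (\ref{eq_yablo}) gives an untrue $\psi_i$ with $i<j-1$, a contradiction. So all the $\psi_j$ are true, and (\ref{eq_yablo}) for $j=n$ shows that $\phi_n$ is true.
\end{proof}

The next claim is the point at which it matters that the cut can be mentioned \emph{inside} sentences.

\begin{claim} \label{cl_cut}
If $T$ satisfies sequential induction on a $T$-definable cut $J$, then $J=M$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl_cut}]
Let $\nu$ define $J$. Take distinct variables $v$ and $u_j$, for $j\in M$, which do not occur in $\nu$. Define formulae $\beta_j(v)$ by recursion:
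\begin{align*}
\beta_0(v):={}&\neg\,0=0,\\
\beta_{j+1}(v):={}&\exists u_j\big(\nu(u_j)\wedge\neg\beta_j(u_j)\big)\\
&\wedge\Big(v=0\vee\exists u_j\big(v=Su_j\wedge\beta_j(u_j)\big)\Big).
\end{align*}
Let $B_j$ be the set defined by $\beta_j$. By Lemma \ref{lem_context}, for every $j\in M$,
\[
B_{j+1}=
\begin{cases}
\{0\}\cup\{x+1:x\in B_j\} & \text{if } J\not\subseteq B_j,\\
\emptyset & \text{if } J\subseteq B_j.
\end{cases}
\]
In both cases $J\not\subseteq B_{j+1}$. In the second this is clear, and in the first any $x\in J\setminus B_j$ gives $x+1\in J\setminus B_{j+1}$. Also $B_0=\emptyset$. Every element of $M$ is zero or a successor, so we have shown, without using induction, that
\begin{equation} \label{eq_miss}
J\not\subseteq B_j\quad\text{for all } j\in M.
\end{equation}
Consequently the first case always applies: $0\in B_{j+1}$, and $x\in B_j$ implies $x+1\in B_{j+1}$.

Now suppose that $c\in M\setminus J$. Take any $n\in J$, so that $n<c$, and consider the sequence
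\[
\beta_{c-n}(\num{0}),\ \beta_{c-n+1}(\num{1}),\ \ldots,\ \beta_{c}(\num{n}).
\]
Its first term is true, and the truth of each term implies that of the next. By sequential induction on $J$, we get $n\in B_c$. Thus $J\subseteq B_c$, contrary to (\ref{eq_miss}).
\end{proof}

\paragraph*{From (b) to (c)} By Claim \ref{cl_cut}, sequential induction holds on $M$. Applying it to the sequences $\vartheta(\num{0}),\ldots,\vartheta(\num{n})$, we see that every $T$-definable set satisfies induction. In particular $M\models\PA$, by Lemma \ref{lem_context}.

Fix $\bar\psi$ and $k$, and list the sentences $\Sel(\bar\chi,k)$ for the successive initial segments $\bar\chi$ of $\bar\psi$. Since $T$ is closed, Claim \ref{cl_step} and sequential induction show that $\Sel(\bar\psi,k)$ is true. So (\ref{eq_sel}) holds for all sequences. Given $c$, apply it to the sequence of length $c$ whose $i$-th term is $i$ if $i$ is a sentence, and $\neg\,0=0$ otherwise. It follows that $T\cap[0,c)$ is $T$-definable.

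Let $\delta(x)$ be a $\Delta_0$ formula with $T$ and with parameters, and let $b\in M$. There is a $c$ such that for $x\leq b$, the value of $\delta(x)$ does not change when $T$ is replaced by $T\cap[0,c)$. By Lemma \ref{lem_context}, the set $\{x: x\leq b\to\delta(x)\}$ is $T$-definable, so it satisfies induction. This proves (c). The same argument applies to the restriction of $T$ to arithmetical sentences, whose bounded parts are $T$-definable as well. This proves the last sentence of the theorem.

\paragraph*{From (c) to (a)} Let $W_0$ be the set of sentences derivable in $M$ by modus ponens from the true literals and the propositional axioms. It is closed. It is arithmetically definable, hence $T$-definable. Finally, $W_0\subseteq T$ by $\Delta_0$-induction along derivations.
\end{proof}

\begin{remark}
The theorem also applies to typed truth. Suppose that the object language has a predicate $K$ for knowledge or necessity, with $T(K\num{x})\equiv K(x)$. If $K$ is closed and everything in $K$ is true, then $\CT_0$ follows.

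Moreover, the second part of the proof of Claim \ref{cl_yablo} works with any correct disjunction in place of $\exists v\,\Theta$. So the theorem of Enayat and Pakhomov \cite{ep}, that disjunctive correctness implies $\CT_0$, needs correctness only for disjunctions whose length lies in some $T$-definable cut.
\end{remark}

\section{Self-referential truth}

We begin with a small example, with one predicate, whose strength we can compute exactly. Let $\kappa$ be the sentence ``$\sT$ is a closed set of sentences,'' which is a theorem of the compositional axioms. Consider one instance of necessitation, and one axiom from Friedman and Sheard's list \cite{fs}:
\[
\ax{Nec}_\kappa:\ T(\qcr{\kappa}),\qquad\qquad \ax{Del}:\ \forall x\,\big(T(\sT\num{x})\to T(x)\big).
\]
The first is a theorem of $\FS$. The second holds, for instance, in the intended models of Castaldo and Nicolai \cite{cn}.

\begin{cor}
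Let $\LL_T=\LPA\cup\{\sT\}$. The theory $\CT^-(\LL_T)$ with either one of $\ax{Nec}_\kappa$ and $\ax{Del}$ is conservative over $\PA$. With both, it has exactly the arithmetical consequences of $\CT_0$.
\end{cor}

\begin{proof}
Let $X$ be the set defined by $\sT v$. Then $\ax{Nec}_\kappa$ says that $X$ is closed, and $\ax{Del}$ says that $X\subseteq T$. Every consistent extension of $\PA$ has a countable recursively saturated model, so conservativity follows from Fact \ref{fact_kkl}, with $X=\Sent$ and $X=\emptyset$ respectively. The two axioms together give condition (a) of Theorem \ref{th_main}, hence $\CT_0$.

Conversely, let $(M,T)\models\CT_0$. Let $\omega_0(v)$ be a standard arithmetical definition of the set $W_0$ from the last proof, taken for the language $\LL_T$. For a sentence $\phi$ of $\LL_T$, obtain $\phi^*$ by shifting its variables away from those of $\omega_0$ and replacing each $\sT t$ with $\omega_0(t)$. Put $T'=\{\phi:T(\phi^*)\}$. Then $(M,T')\models\CT^-(\LL_T)$, and $\sT v$ defines the closed set $W_0$. The translation preserves true literals, propositional axioms and modus ponens. So $W_0\subseteq T'$, by $\Delta_0$-induction along translated derivations.
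\end{proof}

We turn to determinate truth. The axiom $\ax{T2}^+$ enters only through the following observation.

\begin{lemma} \label{lem_V}
In any model of $\CT^-(\LL_{TD})+\ax{T2}^++\ax{T3}$, the set $V$ is $T$-definable.
\end{lemma}

\begin{proof}
By $\ax{T5}$ and $\ax{T2}^+$, $T(\sD\num{x}\wedge\sT\num{x})$ is equivalent to $D(x)\wedge T(\sT\num{x})$. By $\ax{T3}$, this is equivalent to $V(x)$.
\end{proof}

Let $A(P,x)$ be an arithmetical formula in which $P$ occurs only positively. For a formula $\eta(v)$, let $\Cl(\eta)$ be $\forall v(A(\eta,v)\to\eta(v))$, with the variables of $A$ chosen fresh for $\eta$. The theory $\ID_1(A)$ extends $\PA$ by a predicate $I$, induction for the extended language, the axiom $\Cl(I)$, and the scheme $\Cl(\eta)\to\forall v(I(v)\to\eta(v))$. The theory $\ID_1$ has such a predicate for every $A$. Finitely many operators can be merged into one, and a single suitable $A$ already gives a theory proof-theoretically equivalent to $\ID_1$ \cite{bfps}. By \cite{cantini90}, $\ID_1$ has the same arithmetical theorems as $\VF$ with full induction.

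\begin{theorem} \label{th_sd}
The theory $\SD^-_+$ proves $\PA$, induction for all $T$-definable sets, and $\Delta_0$-induction for $T$. For every $A$, it proves that all arithmetical theorems of $\ID_1(A)$ are true. Hence it proves all arithmetical theorems of $\ID_1$, as well as $\Con(\ID_1)$.

Its closure under the rule ``from $T(\qcr{\phi})$ infer $\phi$'' proves the full induction scheme for the language with $T$ and $D$.
\end{theorem}

\begin{proof}
Work in a model $(M,D,T)\models\SD^-_+$. The set $V$ consists of true sentences and is $T$-definable by Lemma \ref{lem_V}. It contains the true literals by $\ax{D1}$ and $\ax{D4}$, it contains the logical axioms by $\ax{S1}$, and it is closed under modus ponens by $\ax{S2}$. So Theorem \ref{th_main} applies, and gives the first sentence of the statement. In particular we may use sequential induction on $M$, and induction for all properties first-order definable from $V$.

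\begin{claim} \label{cl_logic}
Every sentence provable in first-order logic in $M$ belongs to $V$. Every sentence provable in $M$ from true sentences is true.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl_logic}]
Given a logical derivation, we show by induction on the line number that every sentence obtained from that line by substituting numerals for its free variables is in $V$. This property is definable from $V$, so the induction is available. For an axiom, such sentences are logical axioms in our sense. Modus ponens is handled by $\ax{S2}$, and generalisation by $\ax{S3}$.

If $\phi$ is provable from true sentences $\chi_0,\ldots,\chi_k$, then
\[
\chi_0\to(\chi_1\to\cdots(\chi_k\to\phi)\cdots)
\]
is in $V$, so it is true. Detach the premises by sequential induction.
\end{proof}

Fix $A$, and put
\[
I:=\{x: (\Cl(\eta)\to\eta(\num{x}))\in V\text{ for every formula }\eta(v)\}.
\]
By Lemma \ref{lem_context}, $I$ is defined by some formula $\iota$. Call a set $X$ \emph{$A$-closed} if $A(X,x)$ implies $x\in X$.

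\begin{claim} \label{cl_id}
$I$ is the least $T$-definable $A$-closed set.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl_id}]
If $\eta$ defines an $A$-closed set $X$, then $\Cl(\eta)$ is true. Since $V\subseteq T$, we get $I\subseteq X$.

For closure, fix $\eta$. We may assume that $A$ is built from equations, negated equations and formulae $P(t)$ by means of $\wedge,\vee,\exists,\forall$. By induction in the metatheory on its subformulae $B$, we show:
\[
\text{if }\ (M,I)\models B(P,\bar b),\ \text{ then }\ \big(\Cl(\eta)\to B(\eta,\num{\bar b})\big)\in V.
\]
By Claim \ref{cl_logic} and $\ax{S2}$, $V$ is closed under logical consequence from any standard number of premises. This settles the cases of literals, $\wedge$, $\vee$ and $\exists$. For $P(t)$, use the definition of $I$ and the true equation between $t(\num{\bar b})$ and the numeral of its value. For $\forall y\,B$, apply $\ax{S3}$ to the formula $\Cl(\eta)\to B(\eta,\num{\bar b},y)$ and move the quantifier inside.

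Thus $A(I,x)$ implies that $\Cl(\eta)\to A(\eta,\num{x})$ is in $V$, and hence so is $\Cl(\eta)\to\eta(\num{x})$. As $\eta$ was arbitrary, $x\in I$.
\end{proof}

\paragraph*{Soundness of $\ID_1(A)$} Provably in $\EA$, the two schemes of $\ID_1(A)$ follow from their instances without parameters. Indeed, the instance of the leastness scheme for $\eta(v,\bar y)$ follows from the one for
\[
\forall\bar y\,\big(\Cl(\eta(\cdot,\bar y))\to\eta(v,\bar y)\big),
\]
and induction is treated in the same way. Translate the formulae of $\ID_1(A)$ by shifting their variables away from those of $\iota$ and replacing $I(t)$ with $\iota(t)$. A formula with one free variable, standard or not, is sent to a definition of a $T$-definable set. So by Lemma \ref{lem_context}, Claim \ref{cl_id} and induction for $T$-definable sets, the translations of all parameter-free axioms are true. The translation preserves proofs, and it changes an arithmetical sentence only by renaming bound variables. By Claim \ref{cl_logic}, all arithmetical theorems of $\ID_1(A)$ in $M$ are true. In particular $\neg\,0=0$ is not among them.

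\paragraph*{The rule} Let $\phi$ be a standard induction axiom in the language with $T$ and $D$. Since all $T$-definable sets satisfy induction, $T(\qcr{\phi})$ holds in every model of $\SD^-_+$. So it is a theorem, and the rule yields $\phi$.
\end{proof}

\begin{remark}
Much less than $\ax{S1}$--$\ax{S3}$ is needed to reach $\CT_0$. Besides the hypotheses of Lemma \ref{lem_V}, assume only $\ax{D1}$, $\ax{D4}$, the right-to-left half of $\ax{D5}$, and that $D$ does not distinguish the two sides of an instance of a standard tautological biconditional. Then $V$ is closed. Indeed, each propositional axiom is tautologically equivalent to $0=0\vee\neg\,0=0$. If $\phi$ and $\phi\to\psi$ are in $V$, then so are, in turn, $\phi\wedge(\phi\to\psi)$, $\phi\wedge\psi$, $(\phi\wedge\psi)\vee\psi$ and $\psi$. So $\CD^-_+$ owes its conservativity to the fact that its determinateness predicate separates logically equivalent sentences.
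\end{remark}

\begin{theorem} \label{th_mu}
The theory $\CD^-_++\mu$ proves the full induction scheme for the language with $T$ and $D$.
\end{theorem}

\begin{proof}
Work in a model of the theory. Let $\delta_n$ be the sentence $0=0$ preceded by $2n$ negations, and let $J=\{n:\delta_n\in V\}$. This set is $T$-definable by Lemmas \ref{lem_V} and \ref{lem_context}. It contains $0$ and is closed under successor.

Let $X$ be any set definable in $(M,D,T)$ which contains $0$ and is closed under successor. We claim that $J\subseteq X$. Put $Y=M\setminus\{\delta_n:n\notin X\}$. A sentence $\delta_{n+1}$ belongs to $\Gamma_K(Y)$ only if $\delta_n\in Y$. In that case $n\in X$, so $n+1\in X$ and $\delta_{n+1}\in Y$. Also $\delta_0\in Y$. Hence $\Gamma_K(Y)\subseteq Y$. By $\mu$ we get $V\subseteq Y$, which proves the claim.

Taking $X=\{n:\forall m\leq n\ m\in J\}$, we see that $J$ is a cut. Taking $X=\{i: i\leq n\to T(\phi_i)\}$, we see that $T$ satisfies sequential induction on $J$. By Theorem \ref{th_main}, $J=M$. So every $X$ as above equals $M$.
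\end{proof}

It remains to show that these theories are consistent, and that $\ax{T2}^+$ is responsible for their strength. We do this for a whole class of notions of determinateness. For a set of sentences $X$, let
\begin{align*}
X^{\pm}&:=\{\phi:\phi\in X\text{ or }\neg\phi\in X\},\\
X^{\sharp}&:=\{\sT\num{\phi}:\phi\in X\}\cup\{\neg\sT\num{\phi}:\neg\phi\in X\}\cup\{\sD\num{\phi}:\phi\in X^{\pm}\}.
\end{align*}

\begin{definition}
A \df{sound jump} is an operator $\Gamma(X)$, given by an arithmetical formula in which $X$ occurs only positively, such that for every $M\models\PA$ and every set $X$ of sentences of $M$:
\begin{itemize}
\item $X^{\sharp}\subseteq\Gamma(X)\subseteq\Sent$.
\item If $(M,T)\models\CT^-(\LL_{TD})$ and $X\cup X^{\sharp}\subseteq T$, then $\Gamma(X)\subseteq T$.
\end{itemize}
\end{definition}

\begin{theorem} \label{th_cons}
Let $\Gamma$ be a sound jump, and let $M$ be either $\mathbb{N}$ or a countable recursively saturated model of $\PA$. Let $V$ be the least fixed point of $\Gamma$ in $M$, and let $D=V^{\pm}$. Then there is $T\subseteq M$ such that $D\cap T=V$ and
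\[
(M,D,T)\models\CT^-(\LL_{TD})+\ax{T2}+\ax{T3}+\ax{D0}+\ax{D2}+\ax{D3}.
\]
If $M=\mathbb{N}$, then $T$ can be chosen to satisfy $\ax{T2}^+$ as well.
\end{theorem}

The proof is given in Appendix A.

\begin{cor} \label{cor_cons}
The theories $\CD^-+\mu$ and $\SD^-$ are conservative over $\PA$. The theories $\CD^-_++\mu$ and $\SD^-_+$ have models whose arithmetical part is $\mathbb{N}$.
\end{cor}

\begin{proof}
The operator $\Gamma_K$ is a sound jump by the compositional axioms and $\ax{R1}$. Apply Theorem \ref{th_cons} to it. The equation $V=\Gamma_K(V)$ gives $\ax{D1}$ and $\ax{D4}$ at once. It also shows that $\phi\wedge\psi\in D$ iff $\phi,\psi\in V$ or $\neg\phi\in V$ or $\neg\psi\in V$. Since $D=V^{\pm}$, this is $\ax{D5}$, and $\ax{D6}$ is analogous. By induction, every stage of the construction of $V$ is invariant under replacing closed terms with terms of the same value, which gives $\ax{R2}$. The scheme $\mu$ holds because $V$ is contained in every $Y\subseteq M$ with $\Gamma_K(Y)\subseteq Y$.

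For $\SD^-$, let $\Gamma_S(X)$ consist of:
\begin{itemize}
\item The members of $X^{\sharp}$, the true literals and the logical axioms.
\item The sentences $\psi$ such that $\phi$ and $\phi\to\psi$ are in $X$ for some $\phi$.
\item The sentences $\forall v\,\phi(v)$ such that $\phi(\num{x})\in X$ for all $x$.
\item The sentences obtained from a member of $X$ by replacing closed terms with terms of the same value.
\end{itemize}
This is a sound jump. Its fixed points satisfy $\ax{S1}$--$\ax{S3}$, $\ax{D1}$ and $\ax{R2}$ by definition. They satisfy $\ax{D4}$ because a closed set contains $\phi$ iff it contains $\neg\neg\phi$.

Since every consistent extension of $\PA$ has a countable recursively saturated model, conservativity follows. The case $M=\mathbb{N}$ gives the second assertion.
\end{proof}

\section{Appendix A -- models for an arbitrary sound jump}

\begin{proof}[Proof of Theorem \ref{th_cons}]
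Let $V_0=\emptyset$ and $V_{\alpha+1}=\Gamma(V_\alpha)$, and take unions at limits. The sequence is increasing, and its union is $V$.

\paragraph*{Relevant stages} Suppose that $M$ is recursively saturated. The sets $V_n$, $n\in\omega$, are defined in $M$ by a recursive sequence of formulae. If an arithmetical formula $B(X,\bar b)$, positive in $X$, holds of $V_\omega$, then it holds of some $V_n$. This follows by induction on $B$. The only nontrivial case is $\forall y\,B'$: if it failed for every $V_n$, then the recursive type $\{\neg B'(V_n,\bar b,y):n\in\omega\}$ would be finitely satisfiable, hence realised, contrary to the induction hypothesis. Therefore $V=V_\omega$, as in the corresponding step of \cite{wcislo_cd}.

Call $\alpha$ \emph{relevant} if it is finite or $M=\mathbb{N}$. In both cases $V$ is the union of the relevant stages. For relevant $\alpha$ and any $x\in M$, there are truth classes for
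\begin{equation} \label{eq_pairs}
(V_\alpha,V_\alpha^{\pm})\quad\text{and}\quad(V_\alpha\cup\{x\},V_\alpha^{\pm}\cup\{x\}).
\end{equation}
In $\mathbb{N}$ they are given by Tarski's definition, and otherwise by Fact \ref{fact_kkl}.

\begin{claim} \label{cl_sound}
If $(M,T)\models\CT^-(\LL_{TD})$ and $V_\alpha^{\sharp}\subseteq T$, then $V_{\alpha+1}\subseteq T$.
\end{claim}

Indeed, $V_\beta\subseteq T$ for all $\beta\leq\alpha+1$, by induction on $\beta$. The successor step is the soundness of $\Gamma$, since $V_\beta^{\sharp}\subseteq V_\alpha^{\sharp}$ for $\beta\leq\alpha$.

\paragraph*{Consistency} Call a set consistent if it contains no sentence together with its negation. Suppose that $\alpha$ is relevant and $V_\alpha$ is consistent. Then a truth class for $(V_\alpha,V_\alpha^{\pm})$ contains $V_\alpha^{\sharp}$. By Claim \ref{cl_sound} it contains $V_{\alpha+1}$, which is therefore consistent. Increasing unions preserve consistency, so all relevant stages, and $V$ itself, are consistent.

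\paragraph*{The axioms $\ax{D2}$ and $\ax{D3}$} If $x\in D$, then $\sT\num{x}$ and $\sD\num{x}$ are in $D$, because $V^{\sharp}\subseteq\Gamma(V)=V$. Suppose that $x\notin D$, and let $\alpha$ be relevant. Truth classes for the two pairs in (\ref{eq_pairs}) both contain $V_\alpha^{\sharp}$, hence both contain $V_{\alpha+1}$. They disagree on $\sT\num{x}$ and on $\sD\num{x}$. So neither of these sentences, and neither of their negations, is in $V_{\alpha+1}$. Thus $\sT\num{x},\sD\num{x}\notin D$.

\paragraph*{The truth predicate} We find $T$ with $(M,T)\models\CT^-(\LL_{TD})$ and $V\subseteq T$. If $M$ is recursively saturated, consider the recursive theory
\[
\CT^-(\LL_{TD})+\{\,V_n\subseteq T: n\in\omega\,\}.
\]
We saw above that each finite part of it holds in an expansion of $M$. So $T$ exists by Fact \ref{fact_respl}. If $M=\mathbb{N}$, let $T$ be the truth class for $(V,D)$. It contains $V^{\sharp}$, since $V$ is consistent, so it contains $V$ by Claim \ref{cl_sound}. It satisfies $\ax{T2}^+$ by definition.

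\paragraph*{The remaining axioms} We have $V\subseteq D\cap T$. If $\phi\in D\setminus V$, then $\neg\phi\in V\subseteq T$, so $\phi\notin T$. Hence $D\cap T=V$, and $\ax{D0}$ is clear. The inclusions $V^{\sharp}\subseteq V\subseteq T$ give $\ax{T2}$. They also show that $\phi$ and $\sT\num{\phi}$ are both true if $\phi\in V$, and both untrue if $\neg\phi\in V$. This is $\ax{T3}$.
\end{proof}

\begin{remark}
The rule in Theorem \ref{th_sd} preserves arithmetical soundness. Take $M=\mathbb{N}$ and $\Gamma=\Gamma_S$. Let $T_0=V$, and let $T_{n+1}$ be the truth class for $(T_n,D)$. By induction, every $T_n$ is consistent and contains $V$, so $(\mathbb{N},D,T_n)\models\SD^-_+$ for all $n\geq1$. The set of sentences which hold in $(\mathbb{N},D,T_n)$ for all sufficiently large $n$ is closed under logical consequence and under the rule. Its arithmetical members are true in $\mathbb{N}$.
\end{remark}

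\section{Appendix B -- Formalised syntactic notions}

We use a standard arithmetisation of syntax in $\EA$, as in \cite{hp}.
\begin{itemize}
\item $\Sent$ is the set of sentences of the language under discussion. For a standard sentence $\phi$, $\qcr{\phi}$ is its code.
\item $\num{x}$ is the numeral $S\cdots S0$ with $x$ occurrences of $S$. By $\ax{R1}$ and $\ax{R2}$, other numerals would give the same theories $\CD^-$ and $\SD^-$.
\item $\val{t}$ is the value of the closed term $t$.
\item $\phi(t)$ is the result of substituting $t$ for the free occurrences of the distinguished variable of $\phi$, and $\phi(\bar t)$ is the analogous simultaneous substitution.
\item $\langle\rangle$ is the empty sequence, $\len(\bar\psi)$ is the length of $\bar\psi$, and $\bar\psi{}^\frown\chi$ is $\bar\psi$ with $\chi$ appended. Terms of a sequence are numbered from $0$.
\item The recursions defining $\Theta_{\bar\psi}$, $\psi_j$, $\beta_j$ and $\delta_n$ do not involve the predicates $T$ and $D$ of the model. The lengths of the resulting formulae grow at most exponentially, so $\EA$ proves that these formulae, and the sequences formed from them, exist.
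\end{itemize}

\end{document}
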